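\documentclass[11pt, a4paper, oneside]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathrsfs, mathtools, bm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathscr}
\newcommand{\mf}{\mathfrak}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\vec}[1]{\bm{#1}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\nrm}{\lVert}{\rVert}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of sequentially structured Stein interpolation]{A short proof of Stein interpolation for sequentially structured Banach spaces}
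\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Stein interpolation theorem of Lindemulder and Lorist and of the complex formulations of their sequentially structured interpolation method. The key observation is that an average of translated Ces\`aro operators almost commutes with the shift. It replaces the tail estimates in the original argument by a telescoping identity.

Under the original hypotheses, the lower complex formulation becomes an equality of norms, and the constant in Stein interpolation is at most $\ee^{1/4}$ for every value of the interpolation parameter.
\end{abstract}

\maketitle

\section{Introduction}
Many estimates in analysis are proved by placing an operator in an analytic family that is easy to control on the boundary of a strip. This technique originates with Stein \cite{St56}, who worked with $L^p$-spaces. It has since been carried over to Calder\'on's complex method \cite{Ca64} (see \cite{CJ84,Vo92}), to the $\gamma$-method \cite{SW06} and to the real method \cite{LL22}. In \cite{LL24} Lindemulder and Lorist obtained a periodic version which covers all of these methods at once, together with the Rademacher and $\ell^q$-methods. The purpose of this note is to simplify the proof of their theorem. We first recall the setting and then explain where the simplification lies.

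\subsection{The theorem of Lindemulder and Lorist}
In \cite{LL24} each space $X_j$ of a compatible couple $(X_0,X_1)$ comes with a translation invariant space $\mf{S}_j$ of $X_j$-valued sequences. Writing $\mc{X}_j=[X_j,\mf{S}_j]$, the interpolation norm with parameter $\theta\in(0,1)$ is
\begin{equation}\label{eq:intro}
  \nrm{x}_{(\mc{X}_0,\mc{X}_1)_\theta}=\inf\Bigl\{\max_{j=0,1}\,\nrm[\big]{(\ee^{k(j-\theta)}v_k)_{k\in\Z}}_{\mf{S}_j}: x=\sum_{k\in\Z}v_k\Bigr\}.
\end{equation}
This construction has its roots in \cite{LP64,Pe71} and is closely related to that of Cwikel, Kalton, Milman and Rochberg \cite{CKMR02}.

The central result of \cite{LL24} is that \eqref{eq:intro} can be expressed through boundary values of analytic functions \cite[Theorems 4.4 and 4.14]{LL24}, so that Stein interpolation holds for it \cite[Theorem 5.5]{LL24}: a periodic analytic family $T(z)$ whose boundary values are Fourier multipliers with bounds $M_0$ and $M_1$ satisfies
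\begin{equation*}
  \nrm{T(\theta)x}_{(\mc{Y}_0,\mc{Y}_1)_\theta}\leq c_\theta\,M_0^{1-\theta}M_1^\theta\,\nrm{x}_{(\mc{X}_0,\mc{X}_1)_\theta}.
\end{equation*}
We prove these statements, with unchanged hypotheses, in Theorems \ref{thm:complex} and \ref{thm:stein}. The constant $c_\theta$ produced by the original proof blows up as $\theta\to0$ or $\theta\to1$. Ours is $\ee^{\theta(1-\theta)}$.

\subsection{Finite representations and the shift}
The operators $T(z)$ are only defined on a dense subspace $\breve{X}$ of $X_0\cap X_1$. One therefore has to show that finite sums with terms in $\breve{X}$ suffice in \eqref{eq:intro} when $x\in\breve{X}$. This is the only real difficulty in the theorem, and it arises because truncating a sequence changes its sum. In \cite[Lemma 3.10]{LL24} the sum is repaired by three correction terms, each of which has to be estimated.

We avoid these corrections altogether. Let $\tau$ be the shift and let $\vec{\delta}_x$ be the one-term representation of $x$. As in the work of Stafney \cite{St69} and Ivtsan \cite{Iv12}, we write a given representation of $x$ as $\vec{\delta}_x+(I-\tau)\vec{g}$ and truncate $\vec{g}$, which has no effect on the sum. Their argument needs the truncations to converge to $\vec{g}$ in norm, and this fails in the generality of \cite{LL24}. We observe that convergence is not needed if the truncation is a contraction which almost commutes with $\tau$. Such a truncation is obtained by averaging translates of a Ces\`aro operator. A detailed comparison is made in Remark \ref{rem:comparison}.

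\subsection{Structure}
\begin{itemize}
  \item Section \ref{sec:structures} recalls sequence structures and constructs the truncations.
  \item Section \ref{sec:ssi} contains the reduction to finite representations.
  \item Sections \ref{sec:complex} and \ref{sec:stein} deduce the complex formulations and Stein interpolation.
  \item Section \ref{sec:mean} is not needed for the above. It shows that the same use of $I-\tau$ shortens the proof of the mean method formulation, on which the reiteration and intersection theorems of \cite{LL24} rest.
\end{itemize}
No result from interpolation theory is used without proof.

\subsection{Notation and conventions}
Banach spaces are complex and the index $j$ ranges over $\{0,1\}$. Intersections carry the maximum norm, sums carry the usual infimum norm, and a norm takes the value $\infty$ outside of its space. Sequences $\vec{v}=(v_k)_{k\in\Z}$ are printed in bold, and $c_{00}(\Z;X)$ consists of the finitely supported $X$-valued ones. The sequence $\vec{\delta}_x$ has the entry $x$ at $k=0$ and vanishes elsewhere. We set
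\begin{equation*}
  \tau\vec{v}:=(v_{k-1})_{k\in\Z},\qquad D:=I-\tau.
\end{equation*}
On $\T=\R/2\pi\Z$ we write $\ms{F}f(k)=\widehat{f}(k)=\frac{1}{2\pi}\int_\T f(t)\ee^{-ikt}\dd t$. Results in \cite{LL24} are numbered as in its arXiv version.

\section{Sequence structures}\label{sec:structures}
We use the terminology of \cite{LL24}. A Banach space $\mf{S}$ of sequences in a Banach space $X$ is a \emph{sequence structure} if $\tau$ maps $\mf{S}$ isometrically onto itself and every $X$-valued sequence $\vec{v}$ satisfies
\begin{equation}\label{eq:sandwich}
  \sup_{k\in\Z}\,\nrm{v_k}_X\leq\nrm{\vec{v}}_{\mf{S}}\leq\sum_{k\in\Z}\nrm{v_k}_X.
\end{equation}
One then calls $\mc{X}=[X,\mf{S}]$ a \emph{sequentially structured Banach space}. The \emph{Ces\`aro operators} are given by
\begin{equation*}
  (C_n\vec{v})_k:=\max\Bigl\{1-\frac{\abs{k}}{n+1},0\Bigr\}\,v_k,\qquad n\geq0.
\end{equation*}
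The structure $\mf{S}$ is \emph{Ces\`aro bounded} if all $C_n$ are contractions on $\mf{S}$, and \emph{Ces\`aro convergent} if moreover $C_n\to I$ strongly on $\mf{S}$.

For $a>0$ let $\mf{S}(a)$ be the space normed by $\nrm{\vec{v}}_{\mf{S}(a)}:=\nrm{(a^kv_k)_{k\in\Z}}_{\mf{S}}$. Both Ces\`aro properties pass to $\mf{S}(a)$, since $C_n$ commutes with the weight. Translation invariance turns into
\begin{equation}\label{eq:shift}
  \nrm{\tau^m\vec{v}}_{\mf{S}(a)}=a^m\nrm{\vec{v}}_{\mf{S}(a)},\qquad m\in\Z.
\end{equation}

Our truncations are the operators
\begin{equation*}
  P_N:=\frac1N\sum_{m=0}^{N-1}\tau^mC_{N^2}\tau^{-m},\qquad N\geq1,
\end{equation*}
which map every sequence to a finitely supported one.

\begin{lemma}\label{lem:average}
If $\mf{S}$ is Ces\`aro bounded and $a>0$, then we have on $\mf{S}(a)$
\begin{equation*}
  \nrm{P_N}\leq1,\qquad\nrm{\tau P_N-P_N\tau}\leq\frac{2a}{N},\qquad\nrm{(I-P_N)\vec{\delta}_x}\leq\frac{\nrm{x}_X}{N}\quad(x\in X).
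\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{eq:shift}, each $Q_m:=\tau^mC_{N^2}\tau^{-m}$ is a contraction on $\mf{S}(a)$, which gives the first bound. Since $\tau Q_m=Q_{m+1}\tau$, we have
\begin{equation*}
  \tau P_N-P_N\tau=\tfrac1N(Q_N-Q_0)\tau,
\end{equation*}
which gives the second. The third holds because $(I-Q_m)\vec{\delta}_x=\frac{m}{N^2+1}\vec{\delta}_x$ for $0\leq m<N$.
\end{proof}

\section{Sequentially structured interpolation}\label{sec:ssi}
From now on $\theta\in(0,1)$ is fixed, and $\mc{X}_j=[X_j,\mf{S}_j]$ are sequentially structured Banach spaces forming a \emph{compatible couple}, i.e.\ $X_0$ and $X_1$ embed continuously into a common Hausdorff topological vector space. Furthermore, $\breve{X}$ denotes a dense subspace of $X_0\cap X_1$. We abbreviate
\begin{equation*}
  E_j:=\mf{S}_j(\ee^{j-\theta}),\qquad E:=E_0\cap E_1,\qquad\Sigma\vec{v}:=\sum_{k\in\Z}v_k.
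\end{equation*}
By \eqref{eq:sandwich}, the entries of any $\vec{v}\in E$ lie in $X_0\cap X_1$ and satisfy
\begin{equation}\label{eq:decay}
  \nrm{v_k}_{X_0+X_1}\leq\min\{\ee^{k\theta},\ee^{k(\theta-1)}\}\,\nrm{\vec{v}}_E.
\end{equation}
Hence $\Sigma\colon E\to X_0+X_1$ is bounded. The space $(\mc{X}_0,\mc{X}_1)_\theta$ is its range, equipped with the quotient norm \eqref{eq:intro}. In particular it is a Banach space. It contains $X_0\cap X_1$ contractively, as $\Sigma\vec{\delta}_x=x$.

\subsection{Basic properties}
We need two consequences of \eqref{eq:shift}. The first is the standard balancing argument, as in \cite[Lemma 3.8 and Corollary 3.9]{LL24}.

\begin{lemma}\label{lem:balance}
Every $\vec{v}\in E$ satisfies
\begin{equation}\label{eq:balance}
  \nrm{\Sigma\vec{v}}_{(\mc{X}_0,\mc{X}_1)_\theta}\leq\ee^{\theta(1-\theta)}\,\nrm{\vec{v}}_{E_0}^{1-\theta}\nrm{\vec{v}}_{E_1}^{\theta}.
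\end{equation}
If both $\mf{S}_j$ are Ces\`aro bounded and one of them is Ces\`aro convergent, then $\breve{X}$ is dense in $(\mc{X}_0,\mc{X}_1)_\theta$.
\end{lemma}

\begin{proof}
Let $\vec{v}\neq0$ and $a_j:=\nrm{\vec{v}}_{E_j}$. Choose $m\in\Z$ such that $t:=m-\log(a_0/a_1)$ lies in $[\theta-1,\theta]$. Then $\Sigma\tau^m\vec{v}=\Sigma\vec{v}$ and
\begin{equation*}
  \nrm{\tau^m\vec{v}}_{E_j}=\ee^{t(j-\theta)}a_0^{1-\theta}a_1^\theta\leq\ee^{\theta(1-\theta)}a_0^{1-\theta}a_1^\theta,
\end{equation*}
which proves \eqref{eq:balance}. For the density, apply \eqref{eq:balance} to $\vec{v}-C_n\vec{v}$. One norm on the right tends to zero and the other is bounded, so $\Sigma\vec{v}$ is the limit of $\Sigma C_n\vec{v}$. These vectors belong to $X_0\cap X_1$ and thus to the closure of $\breve{X}$.
\end{proof}

The second is an operator form of the division lemma in \cite[pp.~258--259]{CKMR02}. The same geometric series appear in \cite[Lemma 3.3]{AKM20} and in the proof of \cite[Theorem 3.12]{LL24}.

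\begin{lemma}\label{lem:division}
The operator $D$ has a bounded inverse $R_j$ on $E_j$, and
\begin{equation}\label{eq:division}
  R_0\vec{v}-R_1\vec{v}=(\Sigma\vec{v})_{k\in\Z},\qquad\vec{v}\in E.
\end{equation}
In particular, if $\vec{v}\in E$ and $\Sigma\vec{v}=0$, then $\vec{v}=D\vec{g}$ with $\vec{g}:=R_0\vec{v}=R_1\vec{v}\in E$.
\end{lemma}

\begin{proof}
By \eqref{eq:shift}, we have $\nrm{\tau}<1$ on $E_0$ and $\nrm{\tau^{-1}}<1$ on $E_1$. So the inverses are the Neumann series $R_0=\sum_{m\geq0}\tau^m$ and $R_1=-\sum_{m<0}\tau^m$. The $k$-th entry of $R_0\vec{v}-R_1\vec{v}$ is therefore $\sum_{m\in\Z}v_{k-m}=\Sigma\vec{v}$.
\end{proof}

\subsection{Finite approximation}
We come to the heart of the argument.

\begin{proposition}\label{prop:finite}
If both $\mf{S}_j$ are Ces\`aro bounded, then every $x\in\breve{X}$ satisfies
\begin{equation*}
  \nrm{x}_{(\mc{X}_0,\mc{X}_1)_\theta}=\inf\bigl\{\nrm{\vec{w}}_E:\vec{w}\in c_{00}(\Z;\breve{X}),\ \Sigma\vec{w}=x\bigr\}.
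\end{equation*}
\end{proposition}

\begin{proof}
Only ``$\geq$'' requires proof. Take $\vec{v}\in E$ with $\Sigma\vec{v}=x$ and let $\varepsilon>0$. By Lemma \ref{lem:division} we have $\vec{v}=\vec{\delta}_x+D\vec{g}$ for some $\vec{g}\in E$, and hence
\begin{equation*}
  \vec{\delta}_x+DP_N\vec{g}=P_N\vec{v}+(I-P_N)\vec{\delta}_x-(\tau P_N-P_N\tau)\vec{g}.
\end{equation*}
By Lemma \ref{lem:average}, the first term on the right has norm at most $\nrm{\vec{v}}_E$, and the other two tend to zero in $E$. So for large $N$ the sequence $\vec{h}:=P_N\vec{g}\in c_{00}(\Z;X_0\cap X_1)$ satisfies
\begin{equation*}
  \nrm{\vec{\delta}_x+D\vec{h}}_E<\nrm{\vec{v}}_E+\varepsilon.
\end{equation*}
By \eqref{eq:sandwich}, this strict inequality persists if we replace the finitely many nonzero entries of $\vec{h}$ by sufficiently close elements of $\breve{X}$. Then $\vec{w}:=\vec{\delta}_x+D\vec{h}$ lies in $c_{00}(\Z;\breve{X})$, and $\Sigma\vec{w}=x$ because $\Sigma D\vec{h}=0$.
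\end{proof}

\begin{remark}\label{rem:comparison}
Proposition \ref{prop:finite} relates to earlier work as follows.
\begin{itemize}
  \item In \cite[Lemma 3.10]{LL24} the Ces\`aro operator is applied to $\vec{v}$ itself. The sum is restored by two sequences built from the tails of $\Sigma\vec{v}$, each of which is estimated in both $E_0$ and $E_1$. A further correction is needed to pass to $\breve{X}$. The outcome is an equivalence of norms, with a constant involving $(\ee^\theta-1)^{-1}$ and $(\ee^{1-\theta}-1)^{-1}$. The proof for the real method in \cite{LL22} also corrects by tails. The proof above has no such estimates, and even the size of $\vec{g}$ plays no role in it.
  \item The idea to divide, approximate the quotient and multiply back is due to Stafney \cite[Lemma 2.5]{St69} for the complex method. Ivtsan \cite{Iv12} extended it to the framework of \cite{CKMR02} and obtained an equality of norms, assuming that finitely supported sequences are dense in the analogue of $E$. This excludes, for instance, $\mf{S}_j=\ell^\infty(\Z;X_j)$, which is Ces\`aro bounded. Lemma \ref{lem:average} is what removes this assumption.
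  \item Taking convex combinations to make an approximate identity almost commute with a given operator is the idea behind quasicentral approximate units, see Arveson \cite{Ar77}. The formula for $P_N$ is the usual averaging over F{\o}lner sets in $\Z$. Our contribution is the use of this device in Stafney's argument.
\end{itemize}
\end{remark}

\section{Complex formulations}\label{sec:complex}
Let $\mathbb{S}:=\{z\in\mathbb{C}:0<\re z<1\}$. For a Banach space $X$, we write $\ms{H}_\pi(\mathbb{S};X)$ for the $2\pi i$-periodic analytic functions $f\colon\mathbb{S}\to X$, and $\ms{H}_\pi(\overline{\mathbb{S}};X)$ for those which extend continuously to $\overline{\mathbb{S}}$. Put $f_s(t):=f(s+it)$. We say that $f$ \emph{has boundary values} if for $j=0,1$ the limits
\begin{equation*}
  f_j(\phi):=\lim_{s\to j}\frac{1}{2\pi}\int_\T f_s(t)\phi(t)\dd t,\qquad\phi\in C^\infty(\T),
\end{equation*}
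exist in $X$ and define a distribution. In that case we set $\widehat{f}_j(k):=f_j(t\mapsto\ee^{-ikt})$. Every $f\in\ms{H}_\pi(\overline{\mathbb{S}};X)$ has boundary values, and $\widehat{f}_j$ then has its usual meaning.

A function $f\in\ms{H}_\pi(\mathbb{S};X_0+X_1)$ is an analytic function of $\ee^z$ on an annulus. It thus has a locally uniformly convergent Laurent expansion
\begin{equation}\label{eq:laurent}
  f(z)=\sum_{k\in\Z}\ee^{k(z-\theta)}v_k,\qquad z\in\mathbb{S},
\end{equation}
and $\widehat{f}_s(k)=\ee^{k(s-\theta)}v_k$ for $s\in(0,1)$. If $f$ has boundary values, this formula extends to $s=j$, so that
\begin{equation}\label{eq:dictionary}
  f(\theta)=\Sigma\vec{v},\qquad\nrm{\widehat{f}_j}_{\mf{S}_j}=\nrm{\vec{v}}_{E_j}.
\end{equation}
With \eqref{eq:dictionary}, the upper and the lower complex formulation can be treated together.

\begin{theorem}\label{thm:complex}
Every $x\in X_0+X_1$ satisfies
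\begin{equation}\label{eq:complex}
  \nrm{x}_{(\mc{X}_0,\mc{X}_1)_\theta}=\inf_f\,\max_{j=0,1}\,\nrm{\widehat{f}_j}_{\mf{S}_j},
\end{equation}
where $f$ runs through the functions in $\ms{H}_\pi(\mathbb{S};X_0+X_1)$ that have boundary values and satisfy $f(\theta)=x$. If both $\mf{S}_j$ are Ces\`aro bounded and $x\in\breve{X}$, then \eqref{eq:complex} remains true when one only admits functions \eqref{eq:laurent} with $\vec{v}\in c_{00}(\Z;\breve{X})$.
\end{theorem}

\begin{proof}
The second assertion is Proposition \ref{prop:finite} combined with \eqref{eq:dictionary}. For the first, by \eqref{eq:dictionary} it suffices to show that \eqref{eq:laurent} defines an analytic function with boundary values for every $\vec{v}\in E$. By \eqref{eq:decay},
\begin{equation*}
  \nrm{\ee^{k(s-\theta)}v_k}_{X_0+X_1}\leq\min\{\ee^{ks},\ee^{k(s-1)}\}\,\nrm{\vec{v}}_E\leq\nrm{\vec{v}}_E,\qquad s\in[0,1].
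\end{equation*}
So the series converges locally uniformly on $\mathbb{S}$. For $\phi\in C^\infty(\T)$ we have $\widehat{\phi}\in\ell^1(\Z)$, and dominated convergence gives, as $s\to j$,
\begin{equation*}
  \frac{1}{2\pi}\int_\T f_s(t)\phi(t)\dd t=\sum_{k\in\Z}\widehat{\phi}(-k)\,\ee^{k(s-\theta)}v_k\longrightarrow\sum_{k\in\Z}\widehat{\phi}(-k)\,\ee^{k(j-\theta)}v_k.
\end{equation*}
The limit has $X_j$-norm at most $\nrm{\widehat{\phi}}_{\ell^1(\Z)}\nrm{\vec{v}}_E$, so it is even an $X_j$-valued distribution.
\end{proof}

\begin{remark}
The proof shows that the functions which give a finite value in \eqref{eq:complex} are exactly those with $\widehat{f}_\theta\in E$. Thus the first assertion is the upper formulation \cite[Proposition 4.13 and Theorem 4.14]{LL24}.

For the lower formulation, let $\nrm{x}^{(c)}$ be the infimum in \eqref{eq:complex} restricted to $\ms{H}_\pi(\overline{\mathbb{S}};X_0+X_1)$. This class lies between the two classes in Theorem \ref{thm:complex}. Hence $\nrm{x}_{(\mc{X}_0,\mc{X}_1)_\theta}\leq\nrm{x}^{(c)}$ on $X_0+X_1$, with equality on $X_0\cap X_1$ in the Ces\`aro bounded case. We obtain \cite[Theorem 4.4 and Corollary 4.5]{LL24} with all constants equal to one.
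\end{remark}

\section{Stein interpolation}\label{sec:stein}
Let $\mc{Y}_j=[Y_j,\mf{T}_j]$ form a second compatible couple, on which no Ces\`aro condition is imposed. The following is \cite[Theorem 5.5]{LL24} with an explicit constant. (The norm on the left in \ref{it:multiplier} is misprinted there as that of $\mf{S}_j$.) Once finite representations are available, one argues as in \cite{LL24}.

\begin{theorem}\label{thm:stein}
Assume that both $\mf{S}_j$ are Ces\`aro bounded. Let the linear maps $T(z)\colon\breve{X}\to Y_0+Y_1$, $z\in\overline{\mathbb{S}}$, and the constants $M_0,M_1>0$ have the following properties:
\begin{enumerate}[(i)]
  \item\label{it:analytic} For each $x\in\breve{X}$, the function $z\mapsto T(z)x$ belongs to $\ms{H}_\pi(\overline{\mathbb{S}};Y_0+Y_1)$.
  \item\label{it:multiplier} For each $\vec{u}\in c_{00}(\Z;\breve{X})$ and $j=0,1$,
  \begin{equation*}
    \nrm[\Big]{\ms{F}\Bigl(t\mapsto\sum_{k\in\Z}\ee^{ikt}\,T(j+it)u_k\Bigr)}_{\mf{T}_j}\leq M_j\,\nrm{\vec{u}}_{\mf{S}_j}.
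  \end{equation*}
\end{enumerate}
Then $T(\theta)$ maps $\breve{X}$ into $(\mc{Y}_0,\mc{Y}_1)_\theta$ and
\begin{equation*}
  \nrm{T(\theta)x}_{(\mc{Y}_0,\mc{Y}_1)_\theta}\leq\ee^{\theta(1-\theta)}M_0^{1-\theta}M_1^\theta\,\nrm{x}_{(\mc{X}_0,\mc{X}_1)_\theta},\qquad x\in\breve{X}.
\end{equation*}
If one of the $\mf{S}_j$ is Ces\`aro convergent, then $T(\theta)$ has a unique bounded extension $(\mc{X}_0,\mc{X}_1)_\theta\to(\mc{Y}_0,\mc{Y}_1)_\theta$, which obeys the same bound.
\end{theorem}

\begin{proof}
Let $x\in\breve{X}$ and take $\vec{w}\in c_{00}(\Z;\breve{X})$ with $\Sigma\vec{w}=x$. By \ref{it:analytic}, the finite sum
\begin{equation*}
  f(z):=\sum_{k\in\Z}\ee^{k(z-\theta)}\,T(z)w_k
\end{equation*}
belongs to $\ms{H}_\pi(\overline{\mathbb{S}};Y_0+Y_1)$. Let $\vec{v}$ be its coefficient sequence in \eqref{eq:laurent}. Using \eqref{eq:dictionary} for $(\mc{Y}_0,\mc{Y}_1)$ and \ref{it:multiplier} with $u_k=\ee^{k(j-\theta)}w_k$, we find
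\begin{equation*}
  \Sigma\vec{v}=f(\theta)=T(\theta)x,\qquad\nrm{\vec{v}}_{\mf{T}_j(\ee^{j-\theta})}=\nrm{\widehat{f}_j}_{\mf{T}_j}\leq M_j\nrm{\vec{w}}_{E}.
\end{equation*}
Now \eqref{eq:balance}, applied to $(\mc{Y}_0,\mc{Y}_1)$, yields
\begin{equation*}
  \nrm{T(\theta)x}_{(\mc{Y}_0,\mc{Y}_1)_\theta}\leq\ee^{\theta(1-\theta)}M_0^{1-\theta}M_1^\theta\,\nrm{\vec{w}}_E.
\end{equation*}
By Proposition \ref{prop:finite}, the infimum over $\vec{w}$ gives the asserted estimate. The extension exists and is unique because $\breve{X}$ is dense by Lemma \ref{lem:balance} and $(\mc{Y}_0,\mc{Y}_1)_\theta$ is complete.
\end{proof}

\section{Reiteration and intersections}\label{sec:mean}
The reiteration and intersection theorems of \cite{LL24} depend on a single nontrivial fact, the mean method formulation \cite[Theorem 3.12]{LL24} (compare \cite{LP64} and \cite[Section 8]{CKMR02}). Both of its directions can be read off from \eqref{eq:division}.

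\begin{theorem}\label{thm:mean}
With constants depending only on $\theta$, we have
\begin{equation*}
  \nrm{x}_{(\mc{X}_0,\mc{X}_1)_\theta}\eqsim\nrm{(x)_{k\in\Z}}_{E_0+E_1},\qquad x\in X_0+X_1.
\end{equation*}
\end{theorem}

\begin{proof}
The estimate ``$\gtrsim$'' follows from \eqref{eq:division} and the boundedness of $R_j$. Conversely, let $(x)_{k\in\Z}=\vec{u}^0-\vec{u}^1$ with $\vec{u}^j\in E_j$. As $D$ annihilates constant sequences, $\vec{v}:=D\vec{u}^0=D\vec{u}^1$ lies in $E$, with norm at most $(1+\ee)\max_j\nrm{\vec{u}^j}_{E_j}$. Since $R_j\vec{v}=\vec{u}^j$, \eqref{eq:division} shows that $\Sigma\vec{v}=x$.
\end{proof}

For completeness we include the deduction of the two theorems, which follows \cite[Theorems 6.1 and 7.1]{LL24}. Replacing $\ee$ by $a>1$ in \eqref{eq:intro} gives a space $(\mc{X}_0,\mc{X}_1)_{\theta;a}$. Lemma \ref{lem:division} and Theorem \ref{thm:mean} hold for it with the same proofs, the constants now also depending on $a$.

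\begin{theorem}
Given $0\leq\theta_0<\theta_1\leq1$ and $a>1$, put $\omega:=(1-\theta)\theta_0+\theta\theta_1$ and $b:=a^{\theta_1-\theta_0}$. If
\begin{equation*}
  \mf{S}_0(a^{-\theta_j})\cap\mf{S}_1(a^{1-\theta_j})\hookrightarrow\mf{T}_j\hookrightarrow\mf{S}_0(a^{-\theta_j})+\mf{S}_1(a^{1-\theta_j}),\qquad j=0,1,
\end{equation*}
then $(\mc{X}_0,\mc{X}_1)_{\omega;a}=(\mc{Y}_0,\mc{Y}_1)_{\theta;b}$ with equivalent norms.
\end{theorem}

\begin{proof}
Testing the second embedding on one-term sequences gives $Y_0+Y_1\hookrightarrow X_0+X_1$, so $\Sigma$ has the same meaning for both couples. Put $A_j:=\mf{S}_j(a^{j-\omega})$ and $B_j:=\mf{T}_j(b^{j-\theta})$. Since $b^{j-\theta}=a^{\theta_j-\omega}$, the hypothesis says that $A_0\cap A_1\hookrightarrow B_j\hookrightarrow A_0+A_1$. Thus $A_0\cap A_1\hookrightarrow B_0\cap B_1$, which gives ``$\hookrightarrow$'' by definition. Also $B_0+B_1\hookrightarrow A_0+A_1$, which gives ``$\hookleftarrow$'' by Theorem \ref{thm:mean}.
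\end{proof}

\begin{theorem}
Let $\mc{X}=[X,\mf{S}]$, $\mc{Y}=[Y,\mf{T}]$ and $\mc{Z}=[Z,\mf{U}]$ form a compatible triple. For $k\in\Z$, let $S_k\colon X+Y\to X$ and $T_k\colon X+Y+Z\to Y+Z$ be linear with $S_k+T_k=I$ on $X+Y$. Assume that the entrywise operators $S=(S_k)_{k\in\Z}$ and $T=(T_k)_{k\in\Z}$ are bounded as maps
\begin{equation*}
  S\colon\mf{S}+\mf{T}(\ee)\to\mf{S},\qquad T\colon\mf{S}+\mf{T}(\ee)\to\mf{T}(\ee),\qquad T\colon\mf{U}\to\mf{U}.
\end{equation*}
Then $(\mc{X},\mc{Y})_\theta\cap(\mc{X},\mc{Z})_\theta=(\mc{X},[Y\cap Z,\mf{T}\cap\mf{U}])_\theta$ with equivalent norms.
\end{theorem}

\begin{proof}
Put $A:=\mf{S}(\ee^{-\theta})$, $B:=\mf{T}(\ee^{1-\theta})$ and $B':=\mf{U}(\ee^{1-\theta})$. By Theorem \ref{thm:mean} it suffices to show $(A+B)\cap(A+B')=A+(B\cap B')$, where ``$\hookleftarrow$'' is clear. Let $\vec{u}=\vec{a}+\vec{b}\in A+B$ with $\vec{a}\in A$ and $\vec{b}\in B'$. Then $\vec{b}=\vec{u}-\vec{a}\in A+B$, so $\vec{u}=(\vec{a}+S\vec{b})+T\vec{b}$. Since $S$ and $T$ commute with weights,
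\begin{equation*}
  \nrm{\vec{a}+S\vec{b}}_A+\nrm{T\vec{b}}_{B\cap B'}\lesssim\nrm{\vec{u}}_{A+B}+\nrm{\vec{a}}_A+\nrm{\vec{b}}_{B'}.
\end{equation*}
The infimum over $\vec{a}$ and $\vec{b}$ gives ``$\hookrightarrow$''.
\end{proof}

\end{document}
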